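# Smooth simultaneous deformations of Lie algebroids and subalgebroids: a governing DGLA, stability and rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji's $L_\infty$-algebra governs simultaneous deformations of a Lie algebroid and a subalgebroid when the structures are fibrewise entire. In general it fails to do so. We construct a differential graded Lie algebra (DGLA), quasi-isomorphic to the non-negative part of Ji's algebra, whose Maurer–Cartan elements are exactly the smooth simultaneous deformations. We then describe the solution space locally, for compact transitive subalgebroids and for a class of subalgebroids integrated by compact groupoids. This gives a common extension of stability theorems of Richardson and of Crainic–Fernandes, and a $C^1$-rigidity theorem for Lie algebroids.

## 1. Introduction

### Setting

Let $E\to S$ be a Lie subalgebroid of $A$. As in [J1], we pass to a tubular neighbourhood. Thus the base of $A$ is a vector bundle $p:N\to S$, and $A=p^*(E\oplus F)$.

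Put $\Omega(A)=\Gamma(\wedge A^*)$, and let $\mathfrak g$ be the graded Lie algebra of derivations of $\Omega(A)$. The Lie algebroid structures on $A$ form the set
$$\mathrm{Alg}(A)=\{Q'\in\mathfrak g^1:[Q',Q']=0\}.$$
The given structures on $A$ and $E$ are denoted $Q$ and $Q_E$. Put
$$\mathfrak a^n=\Gamma(W^n),\qquad W^n=(\wedge^nE^*\otimes N)\oplus(\wedge^{n+1}E^*\otimes F).$$
An element $a=(\sigma,\phi)\in\mathfrak a^0$ defines an embedding $\iota_a:E\to A$, sending $e\in E_x$ to $(\sigma(x),e,\phi e)$. Its image is denoted $E_a$. The space of simultaneous deformations is
$$\mathcal P=\{(Q',a)\in \mathrm{Alg}(A)\times\mathfrak a^0: E_a\text{ is a subalgebroid of }(A,Q')\}.$$
All manifolds, including groupoids, are Hausdorff. Spaces of sections carry the compact-open $C^\infty$ topology unless stated otherwise. The $C^k$ topology on $\mathfrak g^1$ refers to the local coefficients of the anchor and bracket.

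### Previously known results

**Governing algebras.** Using derived brackets [Vo, FZ], Ji [J1] constructed $L_\infty[1]$-structures on $\mathfrak a$ and on $\mathfrak g[1]\oplus\mathfrak a$. Their Maurer–Cartan (MC) elements describe deformations when the structures are entire along the fibres of $N$. The generalization [J2] keeps this hypothesis.

The hypothesis cannot simply be deleted. Let $A$ be the trivial line bundle over $\mathbb R$ with anchor $e^{-1/y^2}\partial_y$, and let $E=A_0$. All brackets on $\mathfrak a$ vanish, yet $E$ has no non-trivial deformation.

For the analogous problem of smooth coisotropic submanifolds in a fixed Poisson manifold, Schätz [S] uses the BFV complex. There the deformations correspond to equivalence classes of suitably normalized MC elements.

**Stability.** Write $D$ for the differential of Ji's algebra $\mathfrak a$, and put $Z=\ker(D|_{\mathfrak a^0})$. The condition $H^1(\mathfrak a,D)=0$ is known to imply stability in two extreme cases.

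- For Lie algebras, Richardson [R] proved that $\mathcal P$ is then locally $\mathrm{Alg}(A)\times Z$.
- For a compact leaf $S$ and $E=A|_S$, Crainic and Fernandes [CF] proved that the leaf survives $C^k$-small perturbations, where $k>\frac12\dim S$.

Extensions to Lie algebroids were announced in [CSS], but I know of no published version. Recent work of Ermeidis [E] concerns smooth one-parameter families of subalgebras and foliations.

**Rigidity.** Crainic and Moerdijk [CM] conjectured the infinitesimal rigidity of the algebroid of a proper groupoid with 2-connected source fibres. This was proved in [AS]. Rigidity within smooth families is known for compact groupoids [CMS], and is characterized for compact Hausdorff foliations in [dHF]. Mărcuț [M] proved a rigidity theorem for Poisson structures by the Nash–Moser method.

### New results

Let $\mathfrak J=\mathfrak g^{\ge1}[1]\oplus\mathfrak a^{\ge0}$ be the part of Ji's algebra in degrees $\ge0$. It is a subalgebra with the same MC equation. We give $\mathfrak g^{\geq1}$ the differential $[Q,\cdot]$.

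**Theorem A.** *For every Lie subalgebroid there is an explicit DGLA $\mathfrak L$, with a surjective morphism $\mathrm{ev}:\mathfrak L\to\mathfrak g^{\ge1}$, such that:*

1. *$\mathrm{MC}(\mathfrak L)$ is in bijection with $\mathcal P$, and $\mathrm{ev}$ corresponds to $(Q',a)\mapsto Q'-Q$. In particular, $\mathrm{MC}(\ker\mathrm{ev})$ is the set of subalgebroids $E_a$ of $(A,Q)$.*
2. *There is an $L_\infty$-quasi-isomorphism $\mathfrak J\to\mathfrak L[1]$, which restricts to one $\mathfrak a^{\ge0}\to(\ker\mathrm{ev})[1]$.*

No analyticity, compactness or smallness is assumed, and no quotient is taken.

For the remaining results, $S$ is compact and connected. We use two definitions.

- $E\subset A$ has the **product property** if the germs at $(Q,0)$ of $\mathcal P$ and of $\mathrm{Alg}(A)\times Z$ are homeomorphic over $\mathrm{Alg}(A)$.
- $E$ is **$C^k$-stable** if, for each $\varepsilon>0$, every structure sufficiently $C^k$-close to $Q$ has a smooth subalgebroid $E_a$ with $\|a\|_{C^1}<\varepsilon$.

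**Theorem B.** *Suppose $E$ is transitive. Then $H^1(\mathfrak a,D)$ is finite-dimensional, and the germ of $\mathcal P$ is homeomorphic over $\mathrm{Alg}(A)$ to the zero set of a continuous germ*
$$\kappa:\mathrm{Alg}(A)\times Z\to H^1(\mathfrak a,D),\qquad \kappa(Q,z)=O(\|z\|_{C^0}^2).$$
*If $H^1(\mathfrak a,D)=0$, then $E$ has the product property and is $C^2$-stable.*

This covers both Lie subalgebras and compact leaves. The number of derivatives is independent of the dimension, which improves [CF] when $\dim S\ge4$.

For non-transitive $E$ the complex is not elliptic, and even its acyclicity does not imply stability (Example 7). Suppose that $E$ is the algebroid of a compact Lie groupoid $G\rightrightarrows S$ with connected source fibres $G_x=\mathsf s^{-1}(x)$. Write $\rho_E$ for the anchor of $E$. The anchor of $A$ induces a map $\partial:F\to N$. Its kernel and cokernel pull back under the target map $\mathsf t$ to flat bundles $K_x$ and $C_x$ on $G_x$ (see §6).

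**Theorem C.** *Suppose that for all $x\in S$,*
$$H^1(G_x;\mathbb R)\otimes\operatorname{coker}\rho_{E,x}=0,\qquad H^2(G_x;\mathbb R)\otimes\ker\rho_{E,x}=0.\tag{R}$$

1. *Every $Q'_E\in \mathrm{Alg}(E)$ sufficiently $C^1$-close to $Q_E$ is isomorphic to $Q_E$. The isomorphism is smooth and lies at $C^1$-distance $O(\|Q_E'-Q_E\|_{C^1})$ from the identity.*
2. *Suppose also that for all $x\in S$,*
$$H^1(G_x;C_x)=0,\qquad H^2(G_x;K_x)=0.\tag{V}$$
*Then $E\subset A$ has the product property and is $C^1$-stable.*

Neither $A$ nor the perturbed structures are assumed integrable, and the anchors need not have constant rank.

**Theorem D.** *If $G$ is compact with simply connected source fibres, the following are equivalent:*

1. *$H^2(G_x;\mathbb R)=0$ for all $x$.*
2. *In every Lie algebroid containing it, $E$ has the product property and is $C^1$-stable.*
3. *In every Lie algebroid containing it, $E$ is $C^\infty$-stable.*

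**Sources of ideas.** Derived brackets are known to model a homotopy fibre [Vo, B], and replacing the degree-one part of a DGLA by a slice is a standard device (cf. [GM]). Theorem A uses smooth paths and a slice on which the MC equation becomes a transport equation. The other theorems combine Kuranishi's method [K] with fibrewise Green operators, as in Mărcuț's Tame Vanishing Lemma [M]. The additional step is to make the equation semilinear, so that no derivatives are lost.

## 2. The deformation equation

Regard $\Omega(E)$ as a subalgebra of $\Omega(A)$, using the projection $\mathrm{pr}:A\to E$. Let $w^\alpha$ be local linear fibre coordinates on $N$ (of degree 0) and on $F$ (of degree 1), and put $\partial_\alpha=\partial/\partial w^\alpha$. As in [J1], $\mathfrak a$ is the abelian subalgebra of $\mathfrak g$ formed by the fields $\sum c^\alpha\partial_\alpha$ with $c^\alpha\in\Omega(E)$.

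Let $i:\Omega(A)\to\Omega(E)$ be the restriction map. Define
$$P:\mathfrak g\to\mathfrak a,\qquad PX=\sum_\alpha i(Xw^\alpha)\,\partial_\alpha .$$
Then $\mathfrak k=\ker P$ is the subalgebra of derivations preserving $\ker i$. We have $Q\in\mathfrak k$ and $D=P[Q,\cdot]$.

For $a=(\sigma,\phi)\in\mathfrak a^0$, let $T_a$ be the pull-back on $\Omega(A)$ by the vector bundle automorphism
$$(n,e,f)\mapsto(n+\sigma,\,e,\,f+\phi e).$$
It fixes $\Omega(E)$, sends $w^\alpha$ to $w^\alpha+a^\alpha$, and commutes with each $\partial_\alpha$. Moreover $\frac d{dt}T_{ta}=aT_{ta}=T_{ta}a$, and $i_a:=iT_a$ is the pull-back by $\iota_a$.

A subbundle is a subalgebroid exactly when its ideal is preserved by the differential [Va]. Hence, for $Q'\in\mathrm{Alg}(A)$,
$$(Q',a)\in\mathcal P\iff \mathcal F(Q',a):=-P(T_aQ'T_{-a})=0.\tag{1}$$
In coordinates,
$$\mathcal F(Q',a)^\alpha=i_aQ'(a^\alpha-w^\alpha).\tag{2}$$
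We have $\mathcal F(Q,0)=0$, and the derivative of $\mathcal F(Q,\cdot)$ at $0$ is $D$.

## 3. Proof of Theorem A

Consider expressions $x(t)+dt\,y(t)$, where $x$ and $y$ are smooth families in $\mathfrak g$ parametrized by $[0,1]$. They form a DGLA, with the pointwise bracket and the differential
$$d(x+dt\,y)=[Q,x]+dt\,(\dot x-[Q,y]).$$
Put $\mathfrak L^n=0$ for $n\le0$, and
$$\begin{aligned}
\mathfrak L^1&=\{x+dt\,y:\ x(t)\in\mathfrak g^1,\ x(1)\in\mathfrak k,\ y\in\mathfrak a^0\text{ constant in }t\},\\
\mathfrak L^n&=\{x+dt\,y:\ x(t)\in\mathfrak g^n,\ x(1)\in\mathfrak k,\ y(t)\in\mathfrak g^{n-1}\}\qquad(n\ge2).
\end{aligned}$$
This is a sub-DGLA, because $\mathfrak k$ is a subalgebra containing $Q$. The map $\mathrm{ev}(x+dt\,y)=x(0)$ is a morphism. It is onto, since $\mathrm{ev}((1-t)v)=v$.

**Part 1.** Write an element of $\mathfrak L^1$ as $(Q_t-Q)-dt\,a$. The MC equation and the boundary condition say
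$$[Q_t,Q_t]=0,\qquad \dot Q_t=[a,Q_t],\qquad PQ_1=0.$$
We have
$$\tfrac d{dt}(T_{-ta}Q_tT_{ta})=T_{-ta}(\dot Q_t-[a,Q_t])T_{ta}.$$
So the second equation is equivalent to $Q_t=T_{ta}Q_0T_{-ta}$. The first then says that $Q_0\in\mathrm{Alg}(A)$, and the third that $\mathcal F(Q_0,a)=0$. By (1), the assignment of $(Q_0,a)$ is a bijection $\mathrm{MC}(\mathfrak L)\to\mathcal P$.

**Part 2.** We use a standard criterion. A power series without constant term, with graded symmetric multilinear coefficients, is an $L_\infty$-morphism if it preserves MC elements after tensoring with every finite-dimensional nilpotent commutative dg algebra $\mathfrak m$. Indeed, such MC elements are the dg coalgebra maps from $\mathfrak m^*$ to the reduced symmetric coalgebra, which is the union of its finite-dimensional dg subcoalgebras.

By the definition of the derived brackets, the MC elements of $\mathfrak m\otimes\mathfrak J$ are the pairs $v\in(\mathfrak m\otimes\mathfrak g^{\ge1})^1$, $y\in(\mathfrak m\otimes\mathfrak a^{\ge0})^0$ satisfying
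$$d_{\mathfrak m}v+[Q,v]+\tfrac12[v,v]=0,\qquad d_{\mathfrak m}y+Pe^{-\operatorname{ad}y}(Q+v)=0.\tag{3}$$
Define
$$\Psi(v,y)=e^{-t\operatorname{ad}y}(Q+v)-Q-t\,Pe^{-\operatorname{ad}y}(Q+v)+dt\,y .$$
This series has no constant term. Its part without $dt$ lies in $\mathfrak m\otimes\mathfrak g^{\ge1}$, equals $v$ at $t=0$, and is killed by $P$ at $t=1$. So $\Psi$ takes values in $(\mathfrak m\otimes\mathfrak L)^1$, and $\mathrm{ev}\,\Psi(v,y)=v$.

Suppose (3) holds. Put $d'=d_{\mathfrak m}+dt\,\partial_t$ and $\xi=-ty$. Then
$$Q+\Psi(v,y)=e^{\operatorname{ad}\xi}(Q+v)-d'\xi .$$
Since $\mathfrak a$ is abelian, $[\xi,d'\xi]=0$. The right side is therefore the gauge transform of $Q+v$ by $e^\xi$ in the ambient path algebra with differential $d'$. Now $Q+v$ solves $d'X+\frac12[X,X]=0$, so $Q+\Psi(v,y)$ solves it too. This is the MC equation for $\Psi(v,y)$ in $\mathfrak m\otimes\mathfrak L$. Hence $\Psi$ is an $L_\infty$-morphism.

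To see that it is a quasi-isomorphism, consider
$$I:\ker\mathrm{ev}\to\mathfrak a^{\ge0}[-1],\qquad I(x+dt\,y)=P\int_0^1y(t)\,dt .$$
Because $x(0)=0$, $x(1)\in\mathfrak k$ and $[Q,\mathfrak k]\subset\mathfrak k$, we have $Id=-DI$. So $I$ is a chain map.

Filter both sides by the degree $n$ in $\mathfrak g$. The filtration is finite. For $n=0$, the graded piece of $I$ is the isomorphism $dt\,\mathfrak a^0\to\mathfrak a^0$. For $n\ge1$, the graded piece of $\ker\mathrm{ev}$ is the two-term complex $x\mapsto dt\,\dot x$. This map is injective, with image $\{dt\,y:\int_0^1y\in\mathfrak k\}$, so $I$ identifies its cokernel with $\mathfrak a^n$. Thus $I$ is a quasi-isomorphism.

On $\mathfrak a^{\ge0}$, the linear part $\Psi_1$ is a right inverse of $I$, hence a quasi-isomorphism. Also, $\Psi_1$ induces the identity on the common quotient $\mathfrak g^{\ge1}[1]$. The five lemma finishes the proof. ∎

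## 4. Solving the equation in the semilinear case

From now on $S$ is compact. We consider only small $a$, so the structures need only be defined over a neighbourhood of $S$ in $N$. Their $C^k$ norms are taken over a fixed smaller compact neighbourhood. The symbol $\|\cdot\|$ denotes the sup norm.

Call $Q'\in\mathfrak g^1$ **adapted** if $Q'f=Q_Ef$ for all $f\in C^\infty(S)$. In this section we assume that $Q$ is adapted. Sections 5 and 6 reduce to this case.

**Lemma 1.** *For adapted $Q'$ there are smooth fibre-preserving maps $r_{Q'}:W^0\to W^1$ and $b_{Q'}:W^0\to\operatorname{Hom}(W^1,W^2)$, defined near the zero section, such that*
$$\mathcal F(Q',a)=Da+r_{Q'}(a).\tag{4}$$
*If $[Q',Q']=0$, then also*
$$(D+b_{Q'}(a))\,\mathcal F(Q',a)=0.\tag{5}$$
*The maps $Q'\mapsto r_{Q'}$ and $Q'\mapsto b_{Q'}$ are affine. They are continuous from $C^1$ to $C^1$ and from $C^1$ to $C^0$, respectively. The maps $r_Q$, $b_Q$ and the first derivatives of $r_Q$ vanish on the zero section.*

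*Proof.* The derivation $\Theta=Q'|_{\Omega(E)}-Q_E:\Omega(E)\to\Omega(A)$ is $C^\infty(S)$-linear, because $Q'$ is adapted. By (2),
$$\mathcal F(Q',a)^\alpha=Q_Ea^\alpha+i_a\Theta a^\alpha-i_aQ'w^\alpha .$$
Only the first term differentiates $a$, and the same term is the only one that does so in $Da$. This gives (4). The map $r_Q$ vanishes to second order because $D$ is the linearization.

Put $X=T_aQ'T_{-a}$. For $c\in\mathfrak a^1$,
$$(P[X,c])^\alpha=Q_Ec^\alpha+i_a\Theta c^\alpha+\sum_\beta c^\beta\, i_a\partial_\beta(Q'w^\alpha-\Theta a^\alpha).$$
Here we used $\partial_\beta Q_Ea^\alpha=0$. No derivative of $a$ occurs, and only the first term differentiates $c$. So $P[X,c]=Dc+b_{Q'}(a)c$, with $b_Q(0)=0$.

If $[Q',Q']=0$, then $k=X-PX\in\mathfrak k$ satisfies $[k,k]=-2[X,PX]$. Thus $P[X,PX]=0$, which is (5).

Finally, the formulas show that $r_{Q'}$ involves only the coefficients of $Q'$, and $b_{Q'}$ involves at most their first derivatives. ∎

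Let $\mathsf s:G\to Y$ and $\mathsf t:G\to S$ be surjective submersions of closed manifolds, and put $G_x=\mathsf s^{-1}(x)$. We will use two cases: $G=S$ with $Y$ a point, and a compact groupoid $G$ with $Y=S$. Fix a finite $q>\max(1,\dim G)$, and write $L^q_k$ for Sobolev spaces on the fibres $G_x$.

Call a linear operator $h$ between spaces of smooth sections over $S$ **regularizing** if there are operators $h_x$ on the fibres such that:

- $\mathsf t^*(hu)|_{G_x}=h_x(\mathsf t^*u|_{G_x})$ for all $u$;
- in local trivializations over $Y$, the map $x\mapsto h_x$ is smooth with values in the bounded operators $L^q_k\to L^q_{k+1}$, for every $k\ge0$.

This class is closed under sums, compositions, and composition with bundle maps. Since $C^0\subset L^q$ and $L^q_1\subset C^0$, the $h_x$ are uniformly bounded in the sup norm. By the closed graph theorem, $h$ is continuous on smooth sections.

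**Proposition 2.** *Let $h:\mathfrak a^1\to\mathfrak a^0$ and $h':\mathfrak a^2\to\mathfrak a^1$ be regularizing. Suppose that the operator $\Pi=1-Dh-h'D$ on $\mathfrak a^1$ satisfies $\Pi D=0$. Then $\pi=1-hD$ projects $\mathfrak a^0$ onto $Z$.*

*Moreover, there are $\delta>0$, a $C^1$-neighbourhood $\mathcal U$ of $Q$ among adapted elements, and a continuous map*
$$\mathbf a:\mathcal U\times\{z\in Z:\|z\|<\delta/2\}\to\mathfrak a^0$$
*with the following properties.*

1. *For $Q'\in\mathcal U\cap\mathrm{Alg}(A)$, the maps $\pi$ and $\mathbf a(Q',\cdot)$ are inverse bijections between*
$$\{a:\mathcal F(Q',a)=0,\ \|a\|<\delta,\ \|\pi a\|<\delta/2\}$$
*and*
$$\{z\in Z:\|z\|<\delta/2,\ \Pi\, r_{Q'}(\mathbf a(Q',z))=0\}.$$
2. *$\|\mathbf a(Q,z)\|\le2\|z\|$ and $\|\mathbf a(Q',0)\|_{C^1}=O(\|Q'-Q\|_{C^1})$.*

*Proof.* We have $D\pi=\Pi D=0$ and $\pi|_Z=1$, which gives the first claim.

Let $C\ge1$ bound all $h_x$ and $h'_x$ in the sup norm, and put $\epsilon=1/(4C)$. By Lemma 1, we can choose $\delta$ and then $\mathcal U$ so that, on the closed $\delta$-ball bundle in $W^0$,
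$$|r_{Q'}|\le\epsilon\delta,\qquad |r'_{Q'}|\le\epsilon,\qquad |b_{Q'}|\le\epsilon .$$
Here $r'$ is the fibre derivative. Write $r=r_{Q'}$, and use a subscript $x$ for pull-backs to $G_x$. We solve
$$a+h\,r(a)=z.\tag{6}$$

*Step 1: existence and uniqueness.* The map $u\mapsto z_x-h_xr_x(u)$ is a $\frac14$-contraction of the closed $\delta$-ball of continuous sections over $G_x$. Its image lies in the $\frac34\delta$-ball. Let $a_x$ be its fixed point.

The iterates starting from $0$ are pull-backs of smooth sections over $S$ that do not depend on $x$, and they converge uniformly. So $a_x=\mathsf t^*a|_{G_x}$ for a single continuous section $a=:\mathbf a(Q',z)$ over $S$. The contraction estimate gives
$$\|a\|\le\tfrac43\big(\|z\|+C\|r(0)\|\big).\tag{7}$$

*Step 2: smoothness.* For $k\ge1$, composition with a smooth fibre map is a smooth map on $L^q_k$, since $q>\dim G_x$. The equation $a_x=z_x-h_xr_x(a_x)$ gives $a_x\in L^q_1$, and then inductively $a_x\in L^q_k$ for all $k$.

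Let $(Q',z)$ depend smoothly on a real parameter $\lambda$. For $k\ge1$, the map
$$(\lambda,x,u)\mapsto u+h_xr_{\lambda,x}(u)-z_{\lambda,x}$$
is smooth on $L^q_k$. Its $u$-derivative at the fixed point is $1+h_xr'_x(a_x)$. This is the identity plus a compact operator, and it is injective by the sup norm estimate. Hence it is invertible.

By the implicit function theorem and the uniqueness in Step 1, $(\lambda,x)\mapsto a_{\lambda,x}$ is smooth into $L^q_k$. This holds for every $k$, at every point of the same parameter domain. So $\mathsf t^*a_\lambda$, and therefore $a_\lambda$, is smooth jointly in $\lambda$ and the base point.

Thus $\mathbf a$ has smooth values and maps smooth curves to smooth curves. Every convergent sequence in a Fréchet space has a subsequence of the form $c(1/n)$ for a smooth curve $c$ [KM, 2.8]. It follows that $\mathbf a$ is continuous.

*Step 3: part 1.* By (4), equation (6) reads $\pi a+h\mathcal F=z$, where $\mathcal F=\mathcal F(Q',a)$. Also $\Pi\mathcal F=\Pi r(a)$. So any $a$ in the first set equals $\mathbf a(Q',\pi a)$, and $\pi a$ lies in the second set.

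Conversely, let $z$ lie in the second set, and put $a=\mathbf a(Q',z)$. Applying $D$ to $\pi a+h\mathcal F=z$ gives $Dh\mathcal F=0$. Since $\Pi\mathcal F=0$, identity (5) gives
$$\mathcal F=h'D\mathcal F=-h'\,b_{Q'}(a)\mathcal F .$$
Hence $\|\mathcal F\|\le\frac14\|\mathcal F\|$. So $\mathcal F=0$ and $\pi a=z$.

*Step 4: part 2.* The first estimate follows from (7). For the second, take $z=0$ and put $\eta=\|Q'-Q\|_{C^1}$. By (7), $\|a\|=O(\eta)$. By Lemma 1, $r$ and all its first derivatives are then $O(\eta)$ along $a$.

The fixed point equation now shows, in turn, that $\|a_x\|_{L^q_1}$, $\|r_x(a_x)\|_{L^q_1}$ and $\|a_x\|_{L^q_2}$ are $O(\eta)$. Since $L^q_2\subset C^1$, this bounds the derivatives of $\mathsf t^*a$ along the fibres. Differentiating in $x$, in finitely many local trivializations, gives
$$\big(1+h_xr_x'(a_x)\big)\partial_xa_x=-(\partial_xh_x)\,r_x(a_x)-h_x(\partial_xr_x)(a_x).$$
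So $\|\partial_xa_x\|=O(\eta)$ as well. ∎

**Corollary 3.** *If $\Pi=0$, then $(Q',a)\mapsto(Q',\pi a)$ is a homeomorphism from the germ of $\{(Q',a)\in\mathcal P: Q'\text{ adapted}\}$ to the germ of $\{Q'\in\mathrm{Alg}(A)\text{ adapted}\}\times Z$.*

## 5. Proof of Theorem B

**Lemma 4.** *Let $E$ be transitive. Over a neighbourhood of $S$, each $Q'$ near $Q$ is carried to an adapted element $\bar Q'$ by a vector bundle automorphism $B_{Q'}$ covering the identity. The automorphism depends pointwise and affinely on the anchor of $Q'$, and $B_Q$ fixes $E$.*

*Proof.* Let $\rho'$ be the anchor of $Q'$. Define bundle maps $A\to p^*TS$ by $\mu'=Tp\circ\rho'$ and $\mu_0=\rho_E\circ\mathrm{pr}$. Then $Q'$ is adapted exactly when $\mu'=\mu_0$.

Choose a right inverse $\ell:TS\to E$ of $\rho_E$, pull it back to $N$, and set
$$B_{Q'}=1+\ell(\mu'-\mu_0).$$
Then $\mu_0B_{Q'}=\mu'$ and $\det B_{Q'}=\det(\mu'\ell)$. For $Q'=Q$, we have $\mu'=\mu_0$ on $E$ over $S$. So $B_Q$ fixes $E$, and $\det B_Q=1$ on $S$.

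Therefore $B_{Q'}$ is invertible on a fixed compact neighbourhood of $S$, for all $Q'$ near $Q$. The push-forward $\bar Q'$ has anchor $\rho'B_{Q'}^{-1}$. It is adapted because $\mu'B_{Q'}^{-1}=\mu_0$. ∎

The map $Q'\mapsto\bar Q'$ is continuous from $C^{k+1}$ to $C^k$. The rule $B_{Q'}(E_a)=E_{\bar a}$ defines a homeomorphism of germs $(Q',a)\mapsto(Q',\bar a)$ at $(Q,0)$. It is given in both directions by smooth pointwise formulas. Also, $B_Q$ identifies the complexes $\mathfrak a\cong\mathfrak g/\mathfrak k$ of $Q$ and of $\bar Q$. We may therefore apply §4 to $\bar Q$.

The symbol of $D$ at a covector $\zeta\ne0$ is exterior multiplication by $\rho_E^*\zeta\neq0$. So $(\mathfrak a,D)$ is an elliptic complex. Choose metrics, let $\mathcal G$ be the Green operator in degree one, and put $h=D^*\mathcal G$ and $h'=\mathcal GD^*$. By elliptic $L^q$ theory, these are regularizing for $G=S$ and $Y$ a point. The operator $\Pi$ is the harmonic projection. It has finite-dimensional image $H^1(\mathfrak a,D)$ and satisfies $\Pi D=0$.

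Define
$$\kappa(Q',z)=\Pi\, r_{\bar Q'}\big(\mathbf a(\bar Q',z)\big).$$
Proposition 2(1) gives the homeomorphism. The quadratic estimate follows from Proposition 2(2), because $r_{\bar Q}$ vanishes to second order.

If $H^1(\mathfrak a,D)=0$, then $\kappa=0$, which is the product property. In that case $B_{Q'}^{-1}(E_{\mathbf a(\bar Q',0)})$ is a subalgebroid for $Q'$. It tends to $E$ in $C^1$ as $Q'\to Q$ in $C^2$. ∎

## 6. Proof of Theorem C

### Homotopy operators

The operator $D$ satisfies the Leibniz rule over $(\Omega(E),Q_E)$. Decomposing it by form degree gives $D=\pm\partial+\nabla+\omega$. Here $\nabla$ is given by $E$-connections on $F$ and $N$, and $\omega\in\Gamma(\wedge^2E^*\otimes\operatorname{Hom}(N,F))$. This is a representation up to homotopy in the sense of [AC].

Right translation identifies $TG_x$ with $\mathsf t^*E|_{G_x}$, and the resulting map $TG_x\to E$ is a Lie algebroid morphism. So $D$ pulls back to a differential $D_x$ on
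$$\Omega^\bullet(G_x;\mathsf t^*N)\oplus\Omega^{\bullet+1}(G_x;\mathsf t^*F).$$
The equation $D_x^2=0$ implies that $\mathsf t^*\partial$ is parallel, so it has constant rank on $G_x$. It also implies that the connections induced on its kernel $K_x$ and cokernel $C_x$ are flat. These are the flat bundles in (V).

**Lemma 5.** *If (V) holds, there are regularizing $h,h'$ with $Dh+h'D=1$ on $\mathfrak a^1$.*

*Proof.* Filter the complex on $G_x$ by form degree. In total degree one, the second page of the spectral sequence is $H^1(G_x;C_x)\oplus H^2(G_x;K_x)=0$. So $H^1(D_x)=0$.

Metrics on $E$, $N$ and $F$ induce metrics on $G_x$ and on the pulled-back bundles. The operator $D_x$ has the symbol of the de Rham differential. Hence in degree one, $\Delta_x=D_xD_x^*+D_x^*D_x$ is elliptic, self-adjoint and injective. It is therefore an isomorphism $L^q_{k+1}\to L^q_{k-1}$ for all $k\geq 0$.

The proper submersion $\mathsf s$ is locally trivial, and $\Delta_x$ depends smoothly on $x$. So $\Delta_x^{-1}$ does too. Put
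$$h_x=D_x^*\Delta_x^{-1},\qquad h'_x=\Delta_x^{-1}D_x^*.$$
Since $\Delta_x$ commutes with $D_x^*D_x$, we have $D_xh_x+h'_xD_x=1$.

Right translations $R_g:G_{\mathsf t(g)}\to G_{\mathsf s(g)}$ preserve $\mathsf t$, the metrics and the differentials. So for smooth $u$, the sections $h_x(\mathsf t^*u|_{G_x})$ assemble to a smooth right-invariant section over $G$. This section is the pull-back by $\mathsf t$ of its restriction to the units, which we define to be $hu$. The operator $h'$ is defined in the same way. ∎

### Morphisms as adapted subalgebroids

A bundle map $(E,Q_E)\to(A,Q')$ is a morphism exactly when its graph is a subalgebroid of $E\times A$, with the product structure $\hat Q'=Q_E+Q'$.

Choose a metric on $S$ and connections on $N$, $E$ and $F$. For small $v\in T_xS$, let $\tau_v$ be parallel transport along the geodesic from $x$ to $\exp v$. Consider the map
$$(v,n;\,e,e',f)\longmapsto\big(e,\ (\tau_vn,\ \tau_v(e+e'),\ \tau_vf)\big).$$
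It puts $E\times A$, near the graph of the inclusion, in the form of §1, with $\hat N=TS\oplus N$ and $\hat F=E\oplus F$. The projection onto $E$ is the first projection of the product. Therefore **every $\hat Q'$ is adapted**.

The corresponding complex is $\hat{\mathfrak a}=\mathfrak c\oplus\mathfrak a$, where
$$\mathfrak c^n=\Gamma\big((\wedge^nE^*\otimes TS)\oplus(\wedge^{n+1}E^*\otimes E)\big).$$
Small elements $u=(c,a')\in\hat{\mathfrak a}^0$ parametrize the bundle maps $\Phi_u:E\to A$ near the inclusion. In the case $A=E$, small $c\in\mathfrak c^0$ parametrize the bundle maps $\psi_c:E\to E$ near the identity. By construction, $\mathrm{pr}\circ\Phi_{(c,a')}=\psi_c$.

**Lemma 6.** *The differential of $\hat{\mathfrak a}$ has the form*
$$\hat D=\begin{pmatrix}D_{\mathfrak c}&\gamma\\0&D\end{pmatrix},$$
*where $\gamma$ is a bundle map. Here $(\mathfrak c,D_{\mathfrak c})\cong(\operatorname{Der}\Omega(E),[Q_E,\cdot])$ is the complex obtained in the case $A=E$.*

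*Proof.* Apply $u\in\hat{\mathfrak a}$ to functions on the second factor and restrict to the graph. This identifies $\hat{\mathfrak a}$ with the derivations $\Omega(A)\to\Omega(E)$ along $i$. Both $u$ and $[\hat Q,u]$ kill the functions on the first factor, so the differential becomes
$$u\mapsto Q_Eu-(-1)^{|u|}uQ .$$
The summand $\mathfrak c$ consists of the derivations $X\circ i$ with $X\in\operatorname{Der}\Omega(E)$. These form a subcomplex with differential $[Q_E,\cdot]$.

The projection to $\mathfrak a$ is $u\mapsto\sum u(w^\alpha)\partial_\alpha$. Writing $u=i\circ X$ with $X\in\mathfrak g$, it sends $u$ to $PX$ and $\hat Du$ to $P[Q,X]=DPX$. Finally, $\gamma$ is $C^\infty(S)$-linear by the Leibniz rule. ∎

### Part 1

The complex $\mathfrak c$ is the adjoint representation up to homotopy of $E$ [AC]. Its map $\partial$ is $\rho_E$. Along an orbit, the induced representations on $\ker\rho_E$ and $\operatorname{coker}\rho_E$ are the adjoint and Bott representations.

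These are the derivatives of the conjugation and normal actions of $G$. Their pull-backs to $G_x$ are therefore trivial flat bundles, with flat sections $g\mapsto g\cdot v$. So condition (V) for $\mathfrak c$ is exactly (R).

Lemma 5 gives regularizing homotopy operators $h_{\mathfrak c},h'_{\mathfrak c}$ for $\mathfrak c$. Apply Proposition 2, with $\Pi=0$ and $z=0$, to the diagonal in $E\times E$. We obtain a smooth morphism
$$\psi_c:(E,Q_E)\to(E,Q_E'),\qquad \|c\|_{C^1}=O(\|Q'_E-Q_E\|_{C^1}).$$
A bundle map that is $C^1$-close to the identity over a compact base is invertible. This proves part 1.

Put $\pi_{\mathfrak c}=1-h_{\mathfrak c}D_{\mathfrak c}$ and $Z_{\mathfrak c}=\ker(D_{\mathfrak c}|_{\mathfrak c^0})$. Corollary 3 also gives a homeomorphism of germs
$$\{(Q_E',c):\psi_c\text{ is a morphism from }Q_E\text{ to }Q'_E\}\cong\mathrm{Alg}(E)\times Z_{\mathfrak c},\tag{8}$$
namely $(Q'_E,c)\mapsto(Q_E',\pi_{\mathfrak c}c)$.

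### Part 2

Take $h,h'$ from Lemma 5, and put
$$\hat h=\begin{pmatrix}h_{\mathfrak c}&-h_{\mathfrak c}\gamma h\\0&h\end{pmatrix},\qquad 
\hat h'=\begin{pmatrix}h'_{\mathfrak c}&-h'_{\mathfrak c}\gamma h'\\0&h'\end{pmatrix}.$$
These operators are regularizing. The diagonal entries of $\hat D\hat h+\hat h'\hat D$ are the identity. Its upper right entry is
$$(1-D_{\mathfrak c}h_{\mathfrak c})\gamma h+h'_{\mathfrak c}\gamma(1-h'D)=h'_{\mathfrak c}(D_{\mathfrak c}\gamma+\gamma D)h,$$
which vanishes because $\hat D^2=0$. So Proposition 2 applies to $\hat{\mathfrak a}$ with $\Pi=0$.

Take $z=0$. For every structure $Q'$ that is $C^1$-close to $Q$, we obtain a morphism $\Phi:E\to(A,Q')$ that is $C^1$-close to the inclusion. Any bundle map this close to the inclusion factors uniquely as
$$\Phi=\iota_a\circ\psi_c,\qquad \psi_c=\mathrm{pr}\circ\Phi,$$
with $a$ small in $C^1$. The image $E_a$ of our morphism is a subalgebroid. This proves $C^1$-stability.

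For the product property, let $\mathcal M$ be the germ of pairs $(Q',u)$, with $Q'\in\mathrm{Alg}(A)$, for which $\Phi_u$ is a morphism. We describe $\mathcal M$ in two ways.

First, with $\pi=1-hD$, we compute
$$(1-\hat h\hat D)(c,a')=(\pi_{\mathfrak c}c-h_{\mathfrak c}\gamma\pi a',\ \pi a').$$
It follows that $(z_{\mathfrak c},z)\mapsto(z_{\mathfrak c}-h_{\mathfrak c}\gamma z,\,z)$ is a topological isomorphism from $Z_{\mathfrak c}\times Z$ onto $\ker(\hat D|_{\hat{\mathfrak a}^0})$. By Corollary 3,
$$\mathcal M\cong\mathrm{Alg}(A)\times Z\times Z_{\mathfrak c},\qquad(Q',c,a')\mapsto(Q',\pi a',\pi_{\mathfrak c}c).\tag{9}$$

Second, the factorization $\Phi_u=\iota_a\psi_c$ gives a homeomorphism of germs $u\leftrightarrow(a,c)$, because composition and inversion are continuous in the $C^\infty$ topology. The map $\Phi_u$ is a morphism exactly when $(Q',a)\in\mathcal P$ and $\psi_c$ is a morphism from $Q_E$ to the induced structure $i_aQ'|_{\Omega(E)}$. This structure depends continuously on $(Q',a)$. So by (8),
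$$\mathcal M\cong\mathcal P\times Z_{\mathfrak c},\qquad(Q',u)\mapsto(Q',a,\pi_{\mathfrak c}c).\tag{10}$$

The maps (9) and (10) have the same first and last coordinates. Restricting both to $\pi_{\mathfrak c}c=0$ gives $\mathcal P\cong\mathrm{Alg}(A)\times Z$ as germs over $\mathrm{Alg}(A)$. ∎

## 7. Sharpness

**Proof of Theorem D.** On a simply connected manifold, flat bundles are trivial and $H^1$ vanishes. So condition 1 implies (R), and it implies (V) for every $A$. Theorem C gives $1\Rightarrow2$. The implication $2\Rightarrow3$ is immediate.

Suppose condition 1 fails. Choose a metric on $E$, and let $\mathcal H_x$ be the space of harmonic 2-forms on $G_x$. Its dimension is constant, because $\mathsf s$ is a fibre bundle. So the $\mathcal H_x$ form a smooth vector bundle $\mathcal H$ of positive rank. The groupoid acts on it by $g\cdot\theta=R_g^*\theta$.

Let $V=\mathcal H^*$ be the dual representation, with its flat $E$-connection $\nabla$. Define $\chi\in\Gamma(\wedge^2E^*\otimes V)$ by
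$$\langle\chi_x(e,e'),\theta\rangle=\theta_{1_x}(e,e'),\qquad\theta\in\mathcal H_x .$$
Pull $\chi$ back to $G_x$ and pair it with the flat section $g\mapsto g\cdot\theta$. By the definition of the action, the result is the form $\theta$ itself. Harmonic forms are closed, and non-zero harmonic forms are not exact. So $\chi$ is a cocycle and is not a coboundary.

On $A=E\oplus V$ over $S$, take the anchor $(e,v)\mapsto\rho_E(e)$ and the brackets
$$[(e,v),(e',v')]_\varepsilon=\big([e,e'],\ \nabla_ev'-\nabla_{e'}v+\varepsilon\chi(e,e')\big).$$
These are Lie algebroid structures because $\chi$ is a cocycle. For $\varepsilon=0$, $E$ is a subalgebroid.

Here $N=0$, so every $E_a$ is the graph of a map $\phi:E\to V$. This graph is a subalgebroid exactly when $d_\nabla\phi+\varepsilon\chi=0$, which is impossible for $\varepsilon\ne0$. Thus condition 3 fails. ∎

The last example shows that transitivity cannot be dropped from Theorem B, nor (R) from Theorem C(2). Its mechanism is the classical loss of smoothness of normally hyperbolic invariant manifolds.

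**Example 7.** Let $A$ be the trivial line bundle over $S^1\times\mathbb R$ with anchor $y\partial_y$, and let $E=A|_{y=0}$. Ji's complex is $C^\infty(S^1)\to C^\infty(S^1)$ with differential $\pm\mathrm{id}$, so it is acyclic.

The algebroid $E$ is integrated by the trivial bundle of circle groups over $S^1$. Condition (V) holds, since $K_x=0$ and $C_x$ is a flat line bundle on a circle with non-trivial holonomy.

Consider the anchors
$$X_n=\tfrac1n\sin x\,\partial_x+(y+e^{-n}\sin^nx)\,\partial_y .$$
They converge to $y\partial_y$ in $C^\infty$. A subalgebroid $E_a$ for $X_n$ would give a smooth solution of
$$\tfrac1n\sin x\;\sigma'(x)-\sigma(x)=e^{-n}\sin^nx .$$
Compare Taylor coefficients at $x=0$. For $j=0,\dots,n-1$ in turn, we get $(\frac jn-1)\sigma_j=0$, so $\sigma_j=0$. The coefficient of $x^n$ then gives $0=e^{-n}$, a contradiction. So $E$ is not $C^\infty$-stable.
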